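# New Bush-Type Hadamard Matrices of Order $4q^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Bush-type Hadamard matrix of order $4q^2$ for every prime power $q\equiv 1\pmod 4$. This proves Kharaghani's conjecture for these orders and gives the first infinite family of order $4n^2$ with $n$ odd and not a square. If $q\equiv 1\pmod 8$ and $q\ne 17$, the matrix can be chosen symmetric, and strongly regular graphs with parameters $(4q^2,\,2q^2\pm q,\,q^2\pm q,\,q^2\pm q)$ exist. The proofs use quartic character sums of two binary quadratic forms and, in the symmetric case, a point count on an elliptic curve.

## 1 Introduction

Bush-type Hadamard matrices go back to a 1971 paper of Bush [1], who showed that a projective plane of order $2n$ yields a symmetric matrix of this type and of order $4n^2$. Interest in them grew when Kharaghani [3, 4] found that a single such matrix can generate infinite families of symmetric designs. The symmetric matrices also give strongly regular graphs whose vertex set splits into cocliques of the largest possible size.

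A *Hadamard matrix* of order $v$ is a $v\times v$ matrix $H$ with entries $\pm1$ and $HH^{\mathsf T}=vI$. It is *regular* if all its row and column sums are equal. A Hadamard matrix of order $4n^2$ is of *Bush type* if it is a $2n\times 2n$ array of blocks $H_{ab}$ of order $2n$ such that

$$H_{aa}=J\quad\text{and}\quad H_{ab}J=JH_{ab}=0\ \text{ for } a\neq b ,$$

where $J$ is the all-one matrix. Every Bush-type matrix is regular.

Kharaghani conjectured that a Bush-type Hadamard matrix of order $4n^2$ exists for every $n$ (see [8]). For even $n$, he constructed one whenever a Hadamard matrix of order $2n$ exists [2]. Much less is known for odd $n$. Single examples were found for $n=3$ by Janko [5] and for $n=5,9$ by Janko, Kharaghani and Tonchev [6, 7]. Muzychuk and Xiang [8] then constructed symmetric examples for all odd squares $n$. To the best of our knowledge, $3$ and $5$ are the only odd nonsquares for which the conjecture has been confirmed. In particular, it was open for every prime $n>5$ (see [9, Section 3.2]).

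Here we prove the conjecture for every prime power $n=q\equiv1\pmod 4$. The first new orders are $676$, $1156$ and $3364$. For $q\equiv 1\pmod 8$ with $q\ne17$, we also obtain symmetric matrices and two families of strongly regular graphs.

Regular Hadamard matrices of order $4q^2$ with $q\equiv 1\pmod 4$ were first constructed by Xia and Liu [10]. Xiang [11] explained their difference families as unions of lines and half lines in the affine plane over $\mathrm{GF}(q)$, and we take this idea from these two papers. The new ingredient is the simultaneous use of two systems of half lines, defined by different quadratic forms. They are placed in a $4\times4$ array whose Fourier transform splits into two orthogonal parts along certain lines. This splitting produces the block structure.

## 2 Preliminary Results

Throughout, $q\equiv1\pmod 4$ is a prime power and $V=\mathrm{GF}(q)^2$. Let $\psi$ be a nontrivial additive character of $\mathrm{GF}(q)$, let $\theta$ be a multiplicative character of order four, and let $\eta=\theta^2$ be the quadratic character. We put $\theta(0)=\eta(0)=0$ and note that $\eta(-1)=1$. For a nontrivial multiplicative character $\chi$, the Gauss sum $G(\chi)=\sum_x\chi(x)\psi(x)$ has absolute value $\sqrt q$, and $G(\eta)^2=q$. For $a\ne0$, we have

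$$\sum_{x\in \mathrm{GF}(q)}\psi(ax^2+bx)=\eta(a)G(\eta)\,\psi\Big(-\frac{b^2}{4a}\Big) , \tag{1}$$

$$\sum_{x\in \mathrm{GF}(q)}\eta(ax^2+bx+c)=-\eta(a)\quad\text{if } b^2\neq4ac . \tag{2}$$

These facts, and the facts on Jacobi sums and the Weil bound used below, can be found in [13, Chapter 5].

For $v,w\in V$, write $[v,w]=v_1w_2-v_2w_1$. The *Fourier transform* of a function $f$ on $V$, whose values are complex numbers or matrices, is

$$\widehat f(w)=\sum_{v\in V}f(v)\,\psi([v,w]) .$$

The lines through the origin are $\ell_t=\{(x,tx)\mid x\in\mathrm{GF}(q)\}$ for $t\in \mathrm{GF}(q)$, and $\ell_\infty=\{(0,x)\mid x\in\mathrm{GF}(q)\}$. The transform of the indicator function of such a line is $q$ times the same indicator function.

Fix a nonsquare $r\in\mathrm{GF}(q)$ and define

$$\alpha(v)=\theta\big(v_1^2+rv_2^2\big)\quad\text{and}\quad\beta(v)=\theta\big(v_1^2+r^{-1}v_2^2\big) .$$

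Both functions are even. Since $-r$ is a nonsquare, they vanish only at $v=0$.

**Proposition 1.** *There is a complex number $z$ with $|z|=1$ such that for all $w\in V$*

$$\widehat\alpha(w)=qz\,\overline{\alpha(w)}\quad\text{and}\quad\widehat\beta(w)=-qz\,\overline{\beta(w)} .$$

*Proof.* Let $d$ be a nonsquare and $Q(v)=v_1^2+dv_2^2$. For $y\ne0$, applying (1) to each coordinate gives

$$\sum_{v\in V}\psi\big(yQ(v)+[v,w]\big)=\eta(y)\eta(yd)\,q\,\psi\Big(-\frac{w_2^2}{4y}-\frac{w_1^2}{4yd}\Big)=-q\,\psi\Big(-\frac{Q(w)}{4yd}\Big) .$$

The identity $\theta(x)=G(\bar\theta)^{-1}\sum_{y\neq0}\bar\theta(y)\psi(xy)$ holds for all $x\in\mathrm{GF}(q)$. Hence

$$\sum_{v\in V}\theta(Q(v))\psi([v,w])=-\frac{q}{G(\bar\theta)}\sum_{y\ne0}\bar\theta(y)\,\psi\Big(-\frac{Q(w)}{4yd}\Big)=-q\,\theta(-4d)\frac{G(\theta)}{G(\bar\theta)}\,\bar\theta(Q(w)) ,$$

where all three expressions vanish for $w=0$. Put $z=-\theta(-4r)G(\theta)/G(\bar\theta)$ and take $d=r$ and $d=r^{-1}$. Since $\theta(r)=\pm i$, we have $\theta(r^{-1})=-\theta(r)$, and the claim follows. $\square$

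For $t\in\mathrm{GF}(q)$, define the *type* of $t$ to be the pair $(\varepsilon_t,c_t)$, where

$$\varepsilon_t=\theta\Big(\frac{1+r^{-1}t^2}{1+rt^2}\Big)\in\{\pm1,\pm i\}\quad\text{and}\quad c_t=\eta(1+rt^2)\in\{\pm1\} .$$

Thus $t$ and $-t$ have the same type, and $0$ has type $(1,1)$. We give $\infty$ the type $(-1,-1)$. Put $u_t=1$ if $c_t=1$, and $u_t=i$ if $c_t=-1$. Then, for every $t\in\mathrm{GF}(q)\cup\{\infty\}$,

$$\alpha(v)=\pm u_t\quad\text{and}\quad\beta(v)=\varepsilon_t\,\alpha(v)\qquad\text{for } v\in\ell_t\setminus\{0\} . \tag{3}$$

To pass from complex numbers to real matrices, define for real $a$ and $b$

$$R(a+bi)=\begin{pmatrix}a&-b\\ b&a\end{pmatrix}\quad\text{and}\quad T(a+bi)=\begin{pmatrix}a&b\\ b&-a\end{pmatrix} .$$

So $R(u)$ and $T(u)$ represent the maps $x\mapsto ux$ and $x\mapsto u\bar x$ of $\mathbb C=\mathbb R^2$. For a complex $2\times2$ matrix $X$, let $R(X)$ and $T(X)$ be the real $4\times4$ matrices obtained by applying $R$ and $T$ to each entry. Write $X^*$ for the conjugate transpose. Then $R(X)^{\mathsf T}=R(X^*)$ and $T(X)^{\mathsf T}=T(X^{\mathsf T})$, and composing the corresponding maps gives

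$$\big(T(X)+R(Y)\big)\big(T(X)+R(Y)\big)^{\mathsf T}=R(XX^*+YY^*)+T(XY^{\mathsf T}+YX^{\mathsf T}) . \tag{4}$$

For $\varepsilon\in\{\pm1,\pm i\}$, denote

$$X_\varepsilon=\begin{pmatrix}1&-\bar\varepsilon\\ -\bar\varepsilon&1\end{pmatrix}\quad\text{and}\quad Y_\varepsilon=\begin{pmatrix}1&\varepsilon\\ \bar\varepsilon&\varepsilon^2\end{pmatrix} .$$

Note that $Y_\varepsilon^*=Y_\varepsilon$.

**Proposition 2.** *Let $\varepsilon\in\{\pm1,\pm i\}$, and let $\gamma$ and $u$ be complex numbers of absolute value one. Then each of the matrices*

$$W=T(\gamma X_\varepsilon)+R(uY_\varepsilon)\quad\text{and}\quad W=T(\gamma X_{-1})+T(iY_{-1})$$

*satisfies $WW^{\mathsf T}=4I$.*

*Proof.* Using $\varepsilon^3=\bar\varepsilon$, we find

$$X_\varepsilon X_\varepsilon^*=\begin{pmatrix}2&-\varepsilon-\bar\varepsilon\\ -\varepsilon-\bar\varepsilon&2\end{pmatrix},\quad Y_\varepsilon Y_\varepsilon^*=\begin{pmatrix}2&\varepsilon+\bar\varepsilon\\ \varepsilon+\bar\varepsilon&2\end{pmatrix},\quad Y_\varepsilon X_\varepsilon^{\mathsf T}=\begin{pmatrix}0&\varepsilon-\bar\varepsilon\\ \bar\varepsilon-\varepsilon&0\end{pmatrix} .$$

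The first two matrices add up to $4I$ and the third is skew-symmetric. So the first claim follows from (4).

The real symmetric matrices $X_{-1}$ and $Y_{-1}$ have product zero. Hence $Z=\gamma X_{-1}+iY_{-1}$ satisfies $ZZ^*=X_{-1}X_{-1}^*+Y_{-1}Y_{-1}^*=4I$. The second claim follows from (4) with $X=Z$ and $Y=0$. $\square$

The next two propositions are needed only for the symmetric matrices. Denote

$$n_\varepsilon=\#\{t\in\mathrm{GF}(q)^*\mid \varepsilon_t=\varepsilon,\ c_t=1\} .$$

**Proposition 3.** *Let $q\equiv1\pmod 8$. Suppose that the nonsquare $r$ satisfies $r^2+k^2=1$, where $k$ and $1-k$ are nonzero squares in $\mathrm{GF}(q)$. Then $n_1$, $n_{-1}$, $n_i$ and $n_{-i}$ are all divisible by four.*

*Proof.* Note that $\theta(-1)=1$ and $r^2\ne1$. Since $\theta(r^{-2})=-1$, the definition of the type gives

$$\varepsilon_{1/t}=-\bar\varepsilon_t\quad\text{and}\quad c_{1/t}=-\eta(1+r^{-1}t^2)=-c_t\varepsilon_t^2\qquad\text{for } t\neq0 . \tag{5}$$

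First, let $\varepsilon=\pm i$. By (5), the elements of type $(\varepsilon,1)$ form a union of orbits $\{\pm t,\pm t^{-1}\}$. All such orbits have size four except $\{\pm1\}$ and $\{\pm j\}$, where $j\in\mathrm{GF}(q)$ and $j^2=-1$. The elements $1$ and $j$ have the same type, because

$$\varepsilon_j=\theta(-r^{-1})=\theta(r^{-1})=\varepsilon_1\quad\text{and}\quad c_1c_j=\eta(1-r^2)=\eta(k^2)=1 .$$

Thus both short orbits are counted or neither is. So $n_i$ and $n_{-i}$ are divisible by four.

Next, we show that $m=n_i+n_{-i}$ is divisible by eight. This is the number of $t\in\mathrm{GF}(q)$ with $\eta(1+rt^2)=1$ and $\eta(1+r^{-1}t^2)=-1$. Using (2), with all sums taken over $\mathrm{GF}(q)$, we get

$$\begin{aligned}4m&=\sum_t\big(1+\eta(1+rt^2)\big)\big(1-\eta(1+r^{-1}t^2)\big)=q+\sum_t\eta\big((1+rt^2)(r+t^2)\big)\\ &=q+\sum_y(1+\eta(y))\,\eta\big((1+ry)(r+y)\big)=q+1+\sum_y\eta\big(y(1+ry)(r+y)\big)\\ &=q+1+\sum_x\eta\big(x(x-1)(x-k^2)\big) ,\end{aligned}$$

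where the last step is the substitution $x=1+ry$. Therefore, $4m$ is the order of the group $\mathcal E$ of $\mathrm{GF}(q)$-rational points of the elliptic curve

$$y^2=x(x-1)(x-k^2) .$$

We use the following classical criterion, valid over any field of characteristic other than two (see [14]). A rational point $(x_0,y_0)$ of the elliptic curve $y^2=(x-e_1)(x-e_2)(x-e_3)$, with all $e_h$ in the field, is twice a rational point if and only if each $x_0-e_h$ is a square or zero.

In our case, the differences of the roots are $\pm1$, $\pm k^2$ and $\pm r^2$, which are all squares. So every point of order two lies in $2\mathcal E$, and $\mathcal E$ contains $\mathbb Z_4\times\mathbb Z_4$. The point $(k,\,jk(1-k))$ belongs to $\mathcal E$. It has order four, because the duplication formula $x\mapsto(x^2-k^2)^2/(4y^2)$ shows that its double is $(0,0)$. It also lies in $2\mathcal E$, since $k$, $k-1$ and $k-k^2$ are squares. Thus $\mathcal E$ has a point of order eight, and its Sylow $2$-subgroup is strictly larger than $\mathbb Z_4\times\mathbb Z_4$. We conclude that $32$ divides $4m$.

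By (2), exactly $(q-1)/2$ nonzero elements $t$ have $c_t=1$. Hence

$$n_1+n_{-1}=\frac{q-1}{2}-m\equiv\frac{q-1}2\pmod 8 . \tag{6}$$

It remains to find $n_1-n_{-1}$. Put $g(y)=(1+ry)(1+r^{-1}y)=(y+r)(y+r^{-1})$. Then $c_t\varepsilon_t=\theta(g(t^2))$, and $\theta(g(1/y))=\eta(y)\theta(g(y))$ for $y\ne0$. It follows that

$$\sum_{t\ne0}c_t\varepsilon_t=\sum_{y\neq0}(1+\eta(y))\,\theta(g(y))=2\sum_{y\ne0}\theta(g(y))=2(\pm\mathcal J-1) .$$

Here $\mathcal J=\sum_x\theta(x)\theta(1-x)$ is a Jacobi sum, and the last step is the substitution $y+r=(r-r^{-1})x$.

By (5), for $\varepsilon=\pm1$ the map $t\mapsto1/t$ interchanges the types $(\varepsilon,1)$ and $(-\varepsilon,-1)$. So the real part of the sum on the left is $2(n_1-n_{-1})$. Since $\mathcal J$ is a Gaussian integer of norm $q$, we obtain

$$q=a^2+b^2,\quad\text{where } a=n_1-n_{-1}+1\ \text{ and }\ b\in\mathbb Z .$$

By (6), we have $a\equiv(q+1)/2-2n_{-1}\pmod 8$. The number $n_{-1}$ is even because $t$ and $-t$ have the same type, and so $a\equiv1\pmod4$. Then $8$ divides $b^2=q-a^2$. Hence $4$ divides $b$, and $q\equiv a^2\equiv 2a-1\pmod{16}$. This means that $a\equiv(q+1)/2\pmod 8$. Comparing the two congruences for $a$ shows that $4$ divides $n_{-1}$. By (6), it also divides $n_1$. $\square$

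**Proposition 4.** *Let $q\equiv1\pmod 8$, and assume that $q=41$ or $q>49$. Then there exist $r$ and $k$ satisfying the hypotheses of Proposition 3.*

*Proof.* For $q=41$, take the nonsquare $r=17$ and $k=3^2$. Then $r^2+k^2=1$ and $1-k=19^2$ in $\mathrm{GF}(41)$.

Now let $q>49$. Since $q\equiv 1\pmod 8$, the element $2$ and all fourth roots of unity are squares in $\mathrm{GF}(q)$. Let $N$ be the number of nonsquares $x$ for which $1+x^2$ and $1-x^2$ are nonzero squares. For any such $x$, the elements

$$r=\frac{2x}{1+x^2},\qquad k=\frac{1-x^2}{1+x^2},\qquad 1-k=\frac{2x^2}{1+x^2}$$

have the required properties. So it is enough to prove that $N>0$. We have

$$8N+4=\sum_{x\in\mathrm{GF}(q)}(1-\eta(x))\big(1+\eta(1+x^2)\big)\big(1+\eta(1-x^2)\big) ,$$

because $x=0$ contributes $4$ and the fourth roots of unity contribute nothing.

Put $S_1=\sum_x\eta(x(1-x^2))$ and $S_2=\sum_x\eta(x(1-x^4))$. Replacing $x$ with $jx$, where $j^2=-1$, shows that $\sum_x\eta(x(1+x^2))=S_1$. By (2), we also have $\sum_x\eta(1\pm x^2)=-1$ and

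$$\sum_x\eta(1-x^4)=\sum_y(1+\eta(y))\,\eta(1-y^2)=S_1-1 .$$

Expanding the product now gives $8N+4=q-3-S_1-S_2$. The Weil bound gives $|S_1|\le2\sqrt q$ and $|S_2|\le4\sqrt q$. Therefore,

$$8N\ge q-6\sqrt q-7=(\sqrt q-7)(\sqrt q+1)>0 . \qquad\square$$

## 3 New Class of Bush-Type Hadamard Matrices

We can now describe the construction. Let $r$ be any nonsquare and choose signs $s(t)=\pm1$ for $t\in\mathrm{GF}(q)^*$. To each line $\ell_t$, attach a real $4\times4$ matrix $E_t$ as follows:

$$E_0=R(Y_1)=\begin{pmatrix}I&I\\ I&I\end{pmatrix},\qquad E_\infty=T(iY_{-1})=\begin{pmatrix}P&-P\\ -P&P\end{pmatrix},\qquad E_t=s(t)\,R(u_tY_{\varepsilon_t})\ \text{ for } t\in\mathrm{GF}(q)^* ,$$

where $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We call $s$ *balanced* if

$$\sum_{t\in\mathrm{GF}(q)^*}E_t=0 .$$

Since $t$ and $-t$ have the same type, every $s$ with $s(-t)=-s(t)$ is balanced. For $v\in V$, define

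$$A(v)=T\begin{pmatrix}i\alpha(v)&i\beta(v)\\ i\beta(v)&i\alpha(v)\end{pmatrix}\quad\text{and}\quad F(v)=A(v)+\sum_{t:\ v\in\ell_t}E_t .$$

The last sum has a single term if $v\ne0$, and it runs over all $q+1$ lines if $v=0$. Note that $F(-v)=F(v)$. Finally, let

$$H=\big(F(v-v')\big)_{v,v'\in V} . \tag{7}$$

The rows and columns of $H$ are indexed by $V\times\{1,2,3,4\}$. We divide this set into $2q$ *classes* of size $2q$, namely the sets $L\times\{1,3\}$ and $L\times\{2,4\}$, where $L$ runs through the cosets of $\ell_0$. Rows and columns are listed in the same order, class by class.

**Theorem 1.** *Let $q\equiv1\pmod4$ be a prime power and let $s$ be balanced. Then the matrix $H$ given by (7) is a Bush-type Hadamard matrix. In particular, a Bush-type Hadamard matrix of order $4q^2$ exists for every prime power $q\equiv1\pmod 4$.*

*Proof.* First, we check that the entries are $\pm1$. Since $s$ is balanced,

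$$F(0)=E_0+E_\infty=\begin{pmatrix}1&1&1&-1\\ 1&1&-1&1\\ 1&-1&1&1\\ -1&1&1&1\end{pmatrix} , \tag{8}$$

which is a Hadamard matrix.

Now let $v\in\ell_t\setminus\{0\}$. If $x$ is a fourth root of unity, then $R(x)$ and $T(x)$ are signed permutation matrices. They are diagonal if $x$ is real, and they have zero diagonal if $x$ is imaginary. By (3), the four $2\times2$ blocks of $A(v)$ come, up to sign, from the numbers

$$iu_t,\quad iu_t\varepsilon_t,\quad iu_t\varepsilon_t,\quad iu_t .$$

Since $\bar\varepsilon_t=\pm\varepsilon_t$ and $\varepsilon_t^2=\pm1$, the corresponding blocks of $E_t$ come, up to sign, from

$$u_t,\quad u_t\varepsilon_t,\quad u_t\varepsilon_t,\quad u_t .$$

So in every position exactly one of $A(v)$ and $E_t$ is nonzero, and $F(v)=A(v)+E_t$ has entries $\pm1$.

Next, we compute the Fourier transform of $F$. The real and imaginary parts of $\alpha$ and $\beta$ are even real functions, and therefore have real transforms. Hence the transform can be taken inside $T$. By Proposition 1 and (3),

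$$\widehat F(0)=q\,(E_0+E_\infty)\quad\text{and}\quad\widehat F(w)=q\Big(T\big(iz\,\overline{\alpha(w)}\,X_{\varepsilon_t}\big)+E_t\Big)\ \text{ for } w\in\ell_t\setminus\{0\} . \tag{9}$$

These matrices are real. By (8) and Proposition 2, they satisfy

$$\widehat F(w)\widehat F(w)^{\mathsf T}=4q^2I\qquad\text{for all } w\in V . \tag{10}$$

Regard vectors of length $4q^2$ as functions from $V$ to $\mathbb C^4$. For $w\in V$ and $e\in\mathbb C^4$, let $\varphi_{w,e}(v)=\psi([v,w])\,e$. Since $F$ is even,

$$H\varphi_{w,e}=\varphi_{w,\widehat F(w)e}\quad\text{and}\quad H^{\mathsf T}\varphi_{w,e}=\varphi_{w,\widehat F(w)^{\mathsf T}e} . \tag{11}$$

The vectors $\varphi_{w,e}$ span the whole space, so (10) and (11) give $HH^{\mathsf T}=4q^2I$. Thus $H$ is a Hadamard matrix.

It remains to verify the block structure. Let $e$ be $(1,0,1,0)^{\mathsf T}$ or $(0,1,0,1)^{\mathsf T}$. Then $E_0e=2e$ and $E_\infty e=0$. Also, $T(\gamma X_1)e=0$ for every complex $\gamma$, because the rows of $X_1$ sum to zero. The matrices $E_0$, $E_\infty$ and $T(\gamma X_1)$ are symmetric, and $\varepsilon_0=1$. Therefore, (9) gives

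$$\widehat F(w)e=\widehat F(w)^{\mathsf T}e=2q\,e\qquad\text{for all } w\in\ell_0 ,$$

including $w=0$. The indicator function of a coset of $\ell_0$ is a linear combination of the characters $\psi([v,w])$ with $w\in\ell_0$. By (11), the indicator vector $\mathbf 1_C$ of every class $C$ thus satisfies

$$H\mathbf 1_C=H^{\mathsf T}\mathbf 1_C=2q\,\mathbf 1_C .$$

In other words, all row and column sums are $0$ in each off-diagonal block and $2q$ in each diagonal block. A diagonal block has order $2q$ and entries $\pm1$, so it equals $J$. $\square$

A more careful choice of $r$ and $s$, followed by a permutation of columns, makes the matrix symmetric.

**Theorem 2.** *Let $q\equiv1\pmod8$ be a prime power with $q\ne17$. Then there exists a symmetric Bush-type Hadamard matrix of order $4q^2$.*

*Proof.* The values $q=9,25,49$ are covered by the result of [8] that symmetric Bush-type Hadamard matrices of order $4m^4$ exist for all odd $m$. In all other cases, Propositions 3 and 4 let us choose $r$ so that every $n_\varepsilon$ is divisible by four.

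For each $\varepsilon$, the nonzero elements of type $(\varepsilon,1)$ then form an even number of pairs $\{t,-t\}$. Put $s(t)=s(-t)=1$ on half of these pairs and $s(t)=s(-t)=-1$ on the other half. On the elements with $c_t=-1$, choose any signs with $s(-t)=-s(t)$. The signs sum to zero over the nonzero elements of each type, so $s$ is balanced.

Since $Y_\varepsilon$ is Hermitian, $R(Y_\varepsilon)$ is symmetric and $R(iY_\varepsilon)$ is skew-symmetric. Our choice of signs therefore gives $E_{-t}=E_t^{\mathsf T}$ for all $t\in\mathrm{GF}(q)^*$. The matrices $E_0$ and $E_\infty$ are symmetric.

Let $\sigma(v_1,v_2)=(-v_1,v_2)$. This map fixes the lines $\ell_0$ and $\ell_\infty$ and interchanges $\ell_t$ with $\ell_{-t}$. Moreover, $A(\sigma v)=A(v)=A(v)^{\mathsf T}$. Hence

$$F(\sigma v)=F(v)^{\mathsf T}\qquad\text{for all } v\in V .$$

Define

$$M=\big(F(v-\sigma v')\big)_{v,v'\in V} . \tag{12}$$

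Since $\sigma$ preserves each coset of $\ell_0$, the matrix $M$ is obtained from $H$ by permuting the columns inside each class. By Theorem 1, it is a Bush-type Hadamard matrix. Finally, since $F$ is even,

$$F(v'-\sigma v)=F\big(\sigma(v-\sigma v')\big)=F(v-\sigma v')^{\mathsf T} ,$$

which means that $M$ is symmetric. $\square$

**Corollary 1.** *Let $q\equiv1\pmod8$ be a prime power with $q\ne17$. Then there exist strongly regular graphs with parameters*

$$(4q^2,\ 2q^2-q,\ q^2-q,\ q^2-q)\quad\text{and}\quad(4q^2,\ 2q^2+q,\ q^2+q,\ q^2+q) .$$

*The vertex set of the first graph splits into $2q$ cocliques of size $2q$.*

*Proof.* Suppose that $K$ is a symmetric Hadamard matrix of order $4q^2$ with all diagonal entries $1$ and all row sums $2\delta q$, where $\delta=\pm1$. Then $B=(J-K)/2$ is the adjacency matrix of a graph, and

$$B^2=q^2I+(q^2-\delta q)J .$$

So this graph is strongly regular with parameters $(4q^2,\,2q^2-\delta q,\,q^2-\delta q,\,q^2-\delta q)$. The matrix from Theorem 2 has $\delta=1$, and its diagonal blocks give the cocliques.

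For $q=9,25,49$, the second graph was constructed by Haemers and Xiang [12], who treated all squares $q>1$. Otherwise, take $M$ from (12) and let $f=(1,-1,-1,1)^{\mathsf T}$. By (8) and (9), we have $\widehat F(0)f=-2qf$. Hence $\varphi_{0,f}$ is an eigenvector of $M$ with eigenvalue $-2q$ and entries $\pm1$. Let $D$ be the diagonal matrix with these entries on its diagonal. Then $K=DMD$ has the required form with $\delta=-1$. $\square$

For square $q$, Theorem 2 and Corollary 1 are contained in [8, 12]. For nonsquare $q$, we know of no earlier construction. The first such case is $q=41$, which gives the parameters $(6724,3321,1640,1640)$ and $(6724,3403,1722,1722)$.

Theorem 1 also gives symmetric designs. Kharaghani [3, 4] proved that if a Bush-type Hadamard matrix of order $4n^2$ exists and $h=(2n\pm1)^2$ is a prime power, then for every $m\ge1$ there is a symmetric design with parameters

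$$\big(4n^2(h^m+\dots+h+1),\ \ h^m(2n^2\pm n),\ \ h^m(n^2\pm n)\big) ,$$

the same sign being taken throughout. The hypothesis on the matrix can now be dropped whenever $n\equiv1\pmod4$ is a prime power. For example, both signs are allowed for $n=13$, with $h=25^2$ and $h=27^2$.

The construction needs a quartic character of $\mathrm{GF}(q)$, so it does not apply when $q\equiv3\pmod4$. In particular, it does not decide Kharaghani's conjecture for the order $196$. We have also not obtained symmetric matrices for $q\equiv5\pmod 8$ or for $q=17$.
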